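\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,sectsty}
\usepackage{palatino}

\def\mf#1{\mathfrak{#1}}
\def\ms#1{\mathsf{#1}}
\def\ol#1{\overline{#1}}
\def\hat{\widehat}
\def\phi{\varphi}
\def\<{\langle}
\def\>{\rangle}
\def\B{\mathbf{B}}
\def\pf{\noindent\textbf{Proof: }}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}

\sectionfont{\centering\scshape\normalsize}
\subsectionfont{\bfseries\normalsize}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\large\scshape
Endoscopic transfer of depth-zero $L$-packets\\ via a single reduction formula
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kaletha extended the depth-zero supercuspidal $L$-packets of DeBacker and Reeder to the inner forms of an unramified $p$-adic group that arise from isocrystals, and proved their stability and endoscopic transfer. We give a short proof of both statements. They follow from one formula for the unstable character, applied first to the group and then to its endoscopic group. The center need not be connected.
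\end{abstract}

Let $G$ be an unramified connected reductive group over a $p$-adic field $F$. A basic class $b$ in Kottwitz's set $\B(G)$ defines an inner form $G^b$. To a tame regular elliptic Langlands parameter $\phi$, Kaletha \cite{Kal14}, extending the work of DeBacker and Reeder \cite{DR09}, attaches a packet $\Pi_\phi^b$ of supercuspidal representations of $G^b(F)$. Each member $\pi$ is labeled by a character $\rho_\pi$ of $S_\phi=\Cent(\phi,\hat G)$. For $s\in S_\phi$ put
\[ \Theta^s_{\phi,b}=e(G^b)\sum_{\pi\in\Pi^b_\phi}\rho_\pi(s)\Theta_\pi, \]
where $e(G^b)$ is the Kottwitz sign and $\Theta_\pi$ is the character of $\pi$. The main theorem of \cite{Kal14} (Theorems 4.3.1 and 4.3.3 there) has two parts. First, the functions $\Theta^1_{\phi,b}$ are stable across all $b$. Second, if $(H,s,{}^L\eta)$ is an unramified endoscopic triple and $\phi={}^L\eta\circ\phi^H$, then
\begin{equation}\label{eq:main}
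\sum_{\gamma^H}\Delta(\gamma^H,\gamma)\,D^H(\gamma^H)\,\Theta^1_{\phi^H,1}(\gamma^H)=D^{G^b}(\gamma)\,\Theta^s_{\phi,b}(\gamma)
\end{equation}
for all strongly regular $\gamma\in G^b(F)$. Here $\gamma^H$ runs over stable classes in $H(F)$, $D$ is the square root of the absolute value of the Weyl discriminant, and $\Delta$ is the Whittaker-normalized transfer factor without its term $\Delta_{IV}$.

This paper gives a shorter proof. The parameter $\phi^H$ provides an elliptic torus $S\subset H$, defined over $O_F$, and a character $\theta^H$ of $S(F)$. Let $t\in S(F)$ be topologically semisimple. On the Lie algebra of the connected centralizer $H_t$ there is a stable function $\Sigma_t$, which is up to sign the Fourier transform of a single stable orbital integral. We show that
\begin{equation}\label{eq:key}
D^{G^b}(\gamma)\,\Theta^s_{\phi,b}(\gamma)=\epsilon(H)\sum_{(t,Y)}\Delta(t\exp Y,\gamma)\,\theta^H(t)\,\Sigma_t(Y),
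\end{equation}
where $Y$ runs over the stable classes of regular topologically nilpotent elements of $\mf h_t(F)$ and $\epsilon(H)$ is a sign. The right side involves $G^b$ only through $\Delta$. Taking $H=G$ therefore gives stability. Replacing $G^b$ by $H$ gives a formula for the stable character of $H$, and the sum of that formula against $\Delta$ is the right side of \eqref{eq:key}. This proves \eqref{eq:main}.

The proof in \cite{Kal14} adapts the argument of \cite{Kal11} for pure inner forms. The later proofs in \cite{Kal15}, \cite[\S6.3]{Kal19} and \cite[\S4.4]{FKS23} treat other and wider classes of parameters by the same plan, which is summarized in \cite[\S1]{Oi26}. One rearranges both sides of \eqref{eq:main}, matches the index sets by a descent lemma \cite[\S5.4]{Kal15}, and compares the roots of unity that remain. These proofs rest on a character formula, on the Langlands--Shelstad descent of transfer factors, and on Waldspurger's theorem on Fourier transforms. So does ours, and we state the three theorems in Section \ref{sec:known}. What is simplified is the way from them to \eqref{eq:main}, which we give in full, using no result of the five papers just mentioned.
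\begin{itemize}
\item No separate rearrangement is made on $H$. The endoscopic groups of centralizers that occur are the unramified groups $H_t$. There are no component groups to count and no quasi-split representatives to choose, and one paragraph takes the place of the descent lemma.
\item Stability needs no proof of its own, and there is no reduction to compact elements through the central character of the transfer factor.
\item One Gauss sum gives all the Weil indices, for inner forms and endoscopic groups alike. It replaces \cite[\S12.3]{DR09}, \cite[\S4]{Kal11} and \cite[Lemma 4.1.1]{Kal14}.
\end{itemize}

Several steps are borrowed. Grouping the terms of a character by stable classes in a centralizer goes back to \cite{DR09} and \cite{Kal11}. Indexing a packet by embeddings of a torus, and evaluating a descended transfer factor along a ray in that torus, are as in \cite{Kal19}. The properties of tame and unramified transfer factors used in Lemma \ref{lem:delta} are essentially those found by Hales \cite{Hal93}; see also \cite[\S8]{KV12}. Computing a Weil index over the residue field is classical. Kazhdan and Varshavsky \cite{KV12} determine the same sign in their work on the transfer of Deligne--Lusztig functions, which is a geometric counterpart of \eqref{eq:main}. The torus $V$ in Proposition \ref{pro:tf} is taken from \cite{Kal14}.

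Section \ref{sec:ep} sets up the inner forms and their transfer factors. Section \ref{sec:packets} rederives the packets of \cite{Kal14}, their parameterization, and their relation to those of \cite{DR09}; it contains nothing new. Section \ref{sec:endo} proves \eqref{eq:key} and the main theorem.

Our restrictions on $F$, listed at the start of Section \ref{sec:endo}, are those of \cite{Kal14} with one omitted, namely the bound on $p$ in terms of the splitting fields of maximal tori. We also drop the assumption made there that the center of $G$ is connected. Arbitrary centers are also covered, through rigid inner forms, by \cite{FKS23}.

\section{Notation and conventions}

The field $F$ is a finite extension of $\mathbb Q_p$, with $p$ odd and ramification degree $e$. It has ring of integers $O_F$, uniformizer $\varpi$ and residue field $k$ of order $q$, and $\val(\varpi)=1$. We write $\Gamma\supset W_F\supset I_F$ for the Galois, Weil and inertia groups, and $\Phi$ for a geometric Frobenius element. The maximal unramified extension is $F^u$, and $L$ is its completion. We fix a character $\Lambda$ of $F$ that is trivial on $\varpi O_F$ but not on $O_F$.

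Let $J$ be a connected reductive group over $F$ or $k$. Its Lie algebra is $\mf j$, the connected centralizer of an element $x$ is $J_x$, and the absolute Weyl group of a maximal torus $T$ is $\Omega(T,J)$. We put $\epsilon(J)=(-1)^r$, where $r$ is the split rank of $J$. If $T$ is a torus over $k$, or an unramified torus over $F$, then
\begin{equation}\label{eq:det}
\det(\Phi\mid X^*(T))=(-1)^{\dim T}\epsilon(T).
\end{equation}
For regular semisimple elements, $D^J(\gamma)=\prod_\alpha|\alpha(\gamma)-1|^{1/2}$ and $D^J(X)=\prod_\alpha|d\alpha(X)|^{1/2}$, the products being over all roots. Transfer factors are those of \cite{LS87}, always without $\Delta_{IV}$, and they vanish on unrelated pairs.

Throughout, $G$ is unramified, $Z$ is its center, and $A$ is the maximal split torus in $Z$. We fix a hyperspecial vertex $o$ and give $G$ the resulting $O_F$-structure.

\section{Extended pure inner twists}\label{sec:ep}

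\subsection{Definition and basic properties}

We recall from \cite{Kot85} and \cite{Kot97} the set $\B(G)=H^1(W_F,G(\ol L))$ and its subset of basic classes. Each basic class contains a cocycle $b$ whose image in $G_{\rm ad}(\ol L)$ comes from a cocycle $\Gamma\to G_{\rm ad}(\ol F)$. The letter $b$ will always denote such a cocycle. The extended pure inner twist $G^b$ is $G$ with its Galois action twisted by $\Ad(b)$. Thus $G^b(\ol F)=G(\ol F)$, and $G^b$ is isomorphic to $G$ over $F^u$. By \cite{Kot83}, $e(G^b)=\epsilon(G)\epsilon(G^b)$.

For a torus $T$, Kottwitz's functorial isomorphism $\B(T)\cong X_*(T)_\Gamma=X^*(\hat T^\Gamma)$ gives a pairing $\<\ ,\ \>$ that extends the Tate--Nakayama pairing \cite[\S2]{Kot85}. The basic classes of $\B(G)$ are likewise identified with the characters of $Z(\hat G)^\Gamma$. If $T\subset G$ is an elliptic maximal torus, then $\B(T)$ maps to the basic classes, by restriction of characters \cite[\S5]{Kot85}.

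Let $T\subset G$ be a maximal torus. An embedding $j:T\to G^b$ is \emph{admissible} if $j=\Ad(g)|_T$ for some $g\in G(\ol F)$. If $j$ is defined over $F$, then $w\mapsto g^{-1}b(w)w(g)$ is a cocycle in $T(\ol L)$, and we call its class $\inv(j)\in\B(T)$. For strongly regular $\gamma_0\in T(F)$ we put $\inv(\gamma_0,j(\gamma_0))=\inv(j)$. Strongly regular elements of $G^b(F)$ and $G^c(F)$ are \emph{stably conjugate} if they are conjugate in $G(\ol F)$. Every stable class meets $G(F)$, by \cite[Cor.~2.2]{Kot82}.

\begin{fct}\label{fct:inv}
The map $\inv$ is a bijection from the $G^b(F)$-conjugacy classes of admissible $F$-embeddings $T\to G^b$ to the fiber of $\B(T)\to\B(G)$ over the class of $b$.
\end{fct}
\pf A class in the fiber is represented by $g^{-1}b(w)w(g)$ for some $g\in G(\ol L)$. Then $\Ad(g)|_T$ commutes with $W_F$, so it is defined over $F$, and we can move $g$ into $G(\ol F)$ by an element of $T(\ol L)$. If $g$ and $g'$ give the same cocycle, then $g'g^{-1}\in G^b(\ol L)^{W_F}=G^b(F)$.\qed

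\subsection{Transfer factors}

Let $(H,s,{}^L\eta)$ be an unramified extended endoscopic triple. Thus $H$ is unramified, $s\in Z(\hat H)^\Gamma$, and the $L$-embedding ${}^L\eta:{}^LH\to{}^LG$ identifies $\hat H$ with $\hat G_s$ and is the identity on $1\rtimes I_F$. Strongly regular elements $\gamma^H\in H(F)$ and $\gamma\in G^b(F)$ are \emph{related} if an admissible isomorphism between their centralizers takes one to the other. This isomorphism is unique and defined over $F$, and we use it to transport $s$.

Choose any splitting of $G$ over $O_F$. Together with $\Lambda$ it defines a Whittaker datum. The data obtained in this way are those of generic depth zero at $o$, which are the ones used in \cite{Kal14}. The Whittaker normalization \cite[\S5.3]{KS99} of the transfer factor for $(G,H)$ is
\begin{equation}\label{eq:whit}
\Delta_o=\epsilon(G)\epsilon(H)\,\Delta_I\Delta_{II}\Delta_{III_1}\Delta_{III_2}.
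\end{equation}
Indeed, the constant in front is by definition the root number at $\Lambda$ of $X^*(T_0)_{\mathbb C}-X^*(T_0^H)_{\mathbb C}$, where $T_0$ and $T_0^H$ are minimal Levi subgroups. An unramified character $\chi$ has root number $\chi(\varpi)^{-1}$ at $\Lambda$, so \eqref{eq:det} gives the stated value.

For related $\gamma^H\in H(F)$ and $\gamma\in G^b(F)$, choose $\gamma_0\in G(F)$ stably conjugate to $\gamma$. Following \cite{Kal14}, put
\begin{equation}\label{eq:delta}
\Delta(\gamma^H,\gamma)=\Delta_o(\gamma^H,\gamma_0)\,\<\inv(\gamma_0,\gamma),s\>^{-1}.
\end{equation}

\begin{pro}\label{pro:tf}
The function $\Delta$ is well defined and is a transfer factor for $(G^b,H)$.
\end{pro}
\pf Take two related pairs $(\gamma_i^H,\gamma_i)$. Write $\gamma_i=\Ad(g_i)\gamma_{0,i}$ with $g_i\in G_{\rm sc}(\ol F)$ and $\gamma_{0,i}\in G(F)$. Let $T_i$ be the centralizer of $\gamma_{0,i}$, and let $s_i\in\hat T_i^\Gamma$ be the transport of $s$. Write $b(w)=u(w)z(w)$, where $u$ is a cochain of $\Gamma$ in $G_{\rm sc}(\ol F)$ and $z(w)\in Z(\ol L)$. Put
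\[ c_i(w)=g_i^{-1}b(w)w(g_i),\qquad v_i(w)=g_i^{-1}u(w)w(g_i). \]
By \cite[(3.4), (3.7)]{LS87}, the quotient of the two values of \eqref{eq:delta} equals the canonical relative transfer factor if and only if
\begin{equation}\label{eq:rel}
\<c_1,s_1\>^{-1}\<c_2,s_2\>=\<(v_1^{-1},v_2),s_U\>.
\end{equation}
Here $U$ is the quotient of $T_{1,\rm sc}\times T_{2,\rm sc}$ by the antidiagonal copy of $Z(G_{\rm sc})$, and $s_U\in\hat U$ is the diagonal image of a lift to $\hat G_{\rm sc}$ of the image of $s$ in $\hat G_{\rm ad}$.

Let $V$ be the quotient of $T_1\times T_2$ by the antidiagonal copy of $Z$. Since $c_i=v_iz$, the cocycles $(c_1^{-1},c_2)$ and $(v_1^{-1},v_2)$ have the same image in $V$. So \eqref{eq:rel} follows by functoriality if some $s_V\in\hat V^\Gamma$ maps to both $(s_1,s_2)$ and $s_U$.

Regard the $T_i$ as maximal tori of $H$, and choose an $\ol F$-isomorphism $f:T_2\to T_1$ given by conjugation in $H$. Define $m:V\to T_1$ by $m(t_1,t_2)=t_1f(t_2)$. The element $s_V=\hat m(s_1)$ maps to $(s_1,s_2)$. It also maps to $s_U$, because $\hat m$ is the diagonal map. View $s_V$ as the character $s_1\circ m$ of $X_*(V)$. If we compose $f$ with the reflection in a root $\alpha$ of $H$, then $m$ changes by a homomorphism $X_*(V)\to\mathbb Z\alpha^\vee$. But $s_1(\alpha^\vee)=1$, since $s$ is central in $\hat H$. Hence $s_V$ does not depend on $f$, and is therefore fixed by $\Gamma$.

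This proves \eqref{eq:rel}. Taking the two pairs equal shows that \eqref{eq:delta} does not depend on $\gamma_0$.\qed

\section{Construction of packets}\label{sec:packets}

\subsection{The parameters}\label{sec:parms}

We consider Langlands parameters $\phi:W_F\to{}^LG$, written $\phi(w)=\phi_0(w)\rtimes w$, such that
\begin{enumerate}
\item $\phi_0$ is trivial on wild inertia;
\item $\hat S=\Cent(\phi_0(I_F),\hat G)$ is a maximal torus;
\item $Z(\hat G)^\Gamma$ has finite index in $S_\phi$.
\end{enumerate}
The group $\phi_0(I_F)$ is abelian, so it lies in $\hat S$. Conjugation by $\phi$ thus makes $\hat S$ the dual of an unramified torus $S$, and $S_\phi=\hat S^\Gamma$. The inclusion $\hat S\subset\hat G$ determines a $\Gamma$-stable conjugacy class of embeddings $S\to G$. These embeddings form a smooth homogeneous space of $G$ over $O_F$, with connected stabilizers. By Lang's theorem and Hensel's lemma it has an $O_F$-point, unique up to $G(O_F)$. We use one to regard $S$ as a subtorus of $G$. By condition 3, $S/A$ is anisotropic, so $S(F)=X_*(A)(\varpi)\times S(O_F)$.

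Take the $\chi$-data for $S$ that are trivial for asymmetric roots and unramified quadratic for symmetric roots. By \cite[(2.6)]{LS87} they extend $\hat S\subset\hat G$ to an $L$-embedding ${}^L\iota:{}^LS\to{}^LG$. It is the identity on $1\rtimes I_F$ and sends $1\rtimes W_F$ into $\hat G_{\rm der}\rtimes W_F$. We have $\phi={}^L\iota\circ\phi_S$ for a parameter $\phi_S$ of $S$, and we let $\theta$ be the corresponding character of $S(F)$. By condition 1, $\theta$ has depth zero. By condition 2, no non-trivial element of $\Omega(S,G)(F)$ fixes $\theta|_{S(O_F)}$.

\subsection{The packets}

Let $j:S\to G^b$ be an admissible $F$-embedding. The torus $j(S)$ determines a vertex $y$ of the reduced building of $G^b(F)$. The character $\theta\circ j^{-1}$ determines an irreducible cuspidal Deligne--Lusztig representation of $G^b(F)_{y,0}/G^b(F)_{y,0+}$. Extend it to $Z(F)G^b(F)_{y,0}$ by $\theta|_{Z(F)}$ and induce compactly to $G^b(F)$. The result $\pi_j$ is irreducible and supercuspidal \cite[Lemma 4.5.1]{DR09}. We put
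\[ \Pi^b_\phi=\{\pi_j\},\qquad \rho_{\pi_j}=\rho_j=\<\inv(j),\,\cdot\,\>^{-1}\in X^*(S_\phi). \]
The inverse reflects the use of geometric Frobenius. For $\lambda\in X_*(S)$, the cocycle $b_\lambda:\Phi\mapsto\lambda(\varpi)$ corresponds to $-\lambda$ under Kottwitz's isomorphism. So the inclusion $S\to G^{b_\lambda}$ receives the label $\lambda$, as it does in \cite[\S3.3]{Kal14}.

\begin{pro}
We have $\pi_j\cong\pi_{j'}$ if and only if $j$ and $j'$ are $G^b(F)$-conjugate. The map $\pi\mapsto\rho_\pi$ is a bijection from $\Pi_\phi^b$ to the set of characters of $S_\phi$ that restrict to $\<b,\,\cdot\,\>^{-1}$ on $Z(\hat G)^\Gamma$. The packet does not depend on $o$. Replacing $o$ by $go$, with $g\in G_{\rm ad}(F)$, multiplies each $\rho_\pi$ by the image of $g$ under $G_{\rm ad}(F)\to H^1(F,Z)\to\B(S)=X^*(S_\phi)$.
\end{pro}
\pf Suppose $\pi_j\cong\pi_{j'}$. After conjugation we may assume in turn that the vertices and cuspidal representations agree \cite[3.5]{MP96}, that the tori and characters over $k$ agree \cite[6.8]{DL76}, and that $j(S)=j'(S)$ \cite[2.2.2]{Deb06}. Then $j^{-1}j'\in\Omega(S,G)(F)$ fixes $\theta|_{S(O_F)}$, so $j=j'$. The converse is clear, and the bijection now comes from Fact \ref{fct:inv}.

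The set of admissible embeddings and the character $\theta$ do not depend on $o$. For the vertex $go$ we may use $\Ad(g)|_S$ in place of the inclusion. This divides each $\inv(j)$ by the class of $\dot g^{-1}w(\dot g)$, where $\dot g\in G(\ol F)$ lifts $g$.\qed

\subsection{Relation to the construction of DeBacker and Reeder}

This subsection is not used later. In \cite[\S\S2.7, 4.3, 4.4]{DR09}, the torus $S$ appears as the twist of a minimal Levi subgroup by an element $\dot w\in G(O_{F^u})$ of its normalizer. To each $\mu\in X_*(S)$ with torsion image in $X_*(S)_\Gamma$, they attach a pure inner twist $u_\mu$ and an element $p_\mu\in G(F^u)$ with
\[ p_\mu^{-1}u_\mu\Phi(p_\mu)=\mu(\varpi)\dot w,\qquad u_0=1,\qquad p_0\in G(O_{F^u}). \]
Their representation with label $\mu$ is built as above from the embedding $j=\Ad(p_\mu):S\to G^{u_\mu}$ and a character $\theta'$. The parameter of $\theta'$ agrees with $\phi$ on inertia, and also modulo $\hat G_{\rm der}$.

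It follows that $\theta'=\theta$ on $S(O_F)$ and on $A(F)$, hence everywhere. Use $\Ad(p_0)$ to place $S$ in $G$. Then the value at $\Phi$ of the cocycle defining $\inv(j)$ is $p_\mu^{-1}u_\mu\Phi(p_\mu)\Phi(p_0)^{-1}p_0=\mu(\varpi)$, so $\rho_j=\mu$. Thus on pure inner forms the two constructions give the same packets with the same labels.

\section{Stability and endoscopic transfer}\label{sec:endo}

Let $\nu(G)$ be the number of positive roots of $G$, and $n_G$ the least dimension of a faithful representation. From now on we assume
\begin{equation}\label{eq:hyp}
q\ge\nu(G),\qquad p\ge(2+e)n_G.
\end{equation}
Fix an unramified triple $(H,s,{}^L\eta)$ and a parameter $\phi^H$ such that $\phi={}^L\eta\circ\phi^H$ satisfies conditions 1--3. Since $s$ centralizes $\phi$, it lies in $\hat S$, and so $\hat S\subset\hat H$. Therefore $\phi^H$ satisfies conditions 1--3 and has the same torus $S$. We choose a hyperspecial vertex for $H$ and apply Section \ref{sec:parms}, obtaining an $O_F$-embedding $S\subset H$ and a character $\theta^H$ of $S(F)$. The identity of $S$ is an admissible isomorphism, and $A$ is also the maximal split central torus of $H$.

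\subsection{Three known theorems}\label{sec:known}

We first fix the objects needed to state them. A prime dividing the order of $\Omega=\Omega(S,G)$ is at most $\dim S+1$, so $p\nmid|\Omega|$ by \eqref{eq:hyp}. In particular, all maximal tori of $G^b$ and $H$ split over tame extensions.

\medskip\noindent\emph{Jordan decomposition.} Call an element of $G^b(F)$ or $H(F)$ \emph{topologically semisimple} if it is the product of an element of $X_*(A)(\varpi)$ and an element of finite order prime to $p$. Let $S_{\rm ts}$ be the set of such elements in $S(F)$. For $t\in S_{\rm ts}$ the group $H_t$ is reductive over $O_F$, hence quasi-split.

Let $T$ be a maximal torus of $G^b$ or $H$. An element $\gamma\in T(F)$ has at most one \emph{Jordan decomposition} $\gamma=xu$, with $x\in T(F)$ topologically semisimple and $u\in T(F)$ topologically unipotent. Admissible isomorphisms preserve these decompositions.

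The torus $T$ transfers to $G$, so the eigenvalues of $u$ in a faithful representation of dimension $n_G$ have degree at most $n_G$ over $F^u$. The weights of that representation generate $X^*(T)$. Hence
\[ \val(\chi(u)-1)\ge 1/n_G>e/(p-1)\qquad\text{for all }\chi\in X^*(T). \]
Thus $X=\log u\in\mf t(F)$ is defined, and $u=\exp X$. We call such $X$ \emph{topologically nilpotent}. For each root $\alpha$, up to multiplication by a principal unit,
\begin{equation}\label{eq:roots}
\alpha(\gamma)-1\equiv\begin{cases}\alpha(x)-1,\text{ which is a unit,}&\text{if }\alpha(x)\ne1,\\ d\alpha(X)&\text{if }\alpha(x)=1.\end{cases}
\end{equation}
An element of the Weyl group fixes $\gamma$ exactly when it fixes $x$ and $X$. So if $\gamma\in G^b(F)$ is strongly regular and $J=G^b_x$, then $X$ is regular in $\mf j$, we have $D^{G^b}(\gamma)=D^J(X)$, and every $x\exp(p^{2n}X)$ is strongly regular.

\medskip\noindent\emph{A regular element.} A vector space over $k$ is not a union of $q$ proper subspaces. As $q\ge\nu(G)$, we can fix $Q\in\mf s(O_F)$ such that $d\alpha(Q)$ is a unit for every root $\alpha$ of $G$. We write $jQ$ for $dj(Q)$.

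\medskip\noindent\emph{A bilinear form.} Since $p\nmid|\Omega|$, the lattice $\mf s(O_F)$ is the direct sum of its central part and the part spanned by the coroots. On the first take any perfect symmetric form. On the second take the invariant form for which the short coroots of each simple factor have square length $2$. The sum $B$ is $\Omega$-invariant and perfect on $\mf s(O_F)$, and each $B(\alpha^\vee,\alpha^\vee)$ is a unit.

The form $B$ extends uniquely to invariant symmetric forms on $\mf g^b$ and $\mf h$. For a Chevalley basis, $B(E_\alpha,E_{-\alpha})=\frac12B(\alpha^\vee,\alpha^\vee)$ is a unit. Now let $J$ be either $H_t$, or a group $G^b_x$ containing an admissibly embedded copy of $S$. Let $y$ be the point of its reduced building determined by $S$. The root space decomposition over $F^u$ shows that
\begin{equation}\label{eq:dual}
\mf j(F)_{y,0+}\text{ is the dual of }\mf j(F)_{y,0}\text{ with respect to }\Lambda\circ B.
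\end{equation}

All groups receive the Haar measures that correspond to the self-dual measures on their Lie algebras. By \eqref{eq:dual} these are the measures of \cite{DR09}. For regular semisimple $P\in\mf j(F)$, let $\hat\mu_P$ be the function that represents the Fourier transform of the orbital integral at $P$. Put $\hat\iota^J(P,X)=D^J(P)D^J(X)\hat\mu_P(X)$. We write $\gamma_\Lambda(\mf j)$ for the Weil index of $(\mf j(F),B)$.

\begin{thm}[DeBacker--Reeder]\label{thm:DR}
Let $j_1:S\to G^b$ be an admissible $F$-embedding, and let $\gamma\in G^b(F)$ be strongly regular. If $\gamma$ has no Jordan decomposition, then $\Theta_{\pi_{j_1}}(\gamma)=0$. If $\gamma=x\exp X$ and $J=G^b_x$, then
\[ D^{G^b}(\gamma)\,\Theta_{\pi_{j_1}}(\gamma)=\epsilon(G^b)\epsilon(J)\sum_j\theta(j^{-1}x)\,\hat\iota^J(jQ,X). \]
The sum is over the $G^b(F)$-conjugates $j$ of $j_1$ with image in $J$, modulo $J(F)$.
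\end{thm}

This is \cite[Lemmas 9.3.1, 10.0.4, 12.4.3]{DR09}, which hold for groups split over $F^u$. They are stated for $\gamma$ in a parahoric subgroup. Translation by $a\in X_*(A)(\varpi)$ multiplies both sides by $\theta(a)$. Outside these translates of parahoric subgroups, the character vanishes by the construction of $\pi_{j_1}$. The sum is empty there too, because $j(S(O_F))$ and, since $p\nmid|\Omega|$, all topologically unipotent elements lie in the kernel of the Kottwitz homomorphism. The choice of $B$ is immaterial, as it enters only through the linear form $B(Q,\cdot)$.

\begin{thm}[Langlands--Shelstad]\label{thm:LS}
Let $j:S\to G^b$ be an admissible $F$-embedding and let $t\in S_{\rm ts}$. Put $x=j(t)$ and $J=G^b_x$. Then $H_t$ is an endoscopic group of $J$, with admissible isomorphisms $\Ad(g)\circ j\circ\Ad(h)$ for $g\in J(\ol F)$ and $h\in H_t(\ol F)$. There is a transfer factor $\Delta_j$ for $(\mf j,\mf h_t)$ such that
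\[ \Delta_j(Y,X)=\Delta\bigl(t\exp(p^{2n}Y),\,x\exp(p^{2n}X)\bigr)\qquad\text{for }n\gg0, \]
whenever $Y$ and $X$ are related and the elements on the right are strongly regular.
\end{thm}

This is \cite[\S1.4 and Theorem 1.6.A]{LS90}, combined with the definition of transfer factors for Lie algebras \cite[\S2.3]{Wal97}. It applies to $\Delta$ by Proposition \ref{pro:tf}.

\begin{thm}[Waldspurger, Ng\^o]\label{thm:W}
Let $J'$ be an endoscopic group of a connected reductive $F$-group $J$, and let $\Delta'$ be a transfer factor for $(\mf j,\mf j')$. Give $\mf j$ and $\mf j'$ non-degenerate invariant symmetric forms that correspond under admissible isomorphisms. For $J$-regular $P'\in\mf j'(F)$, let $\hat\iota^{J'}_{\rm st}(P',Y)$ be the sum of $\hat\iota^{J'}(P'',Y)$ over the conjugacy classes $P''$ in the stable class of $P'$. This function depends only on the stable class of $Y$. For regular semisimple $X\in\mf j(F)$,
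\[ \gamma_\Lambda(\mf j)\sum_P\Delta'(P',P)\,\hat\iota^J(P,X)=\gamma_\Lambda(\mf j')\sum_Y\Delta'(Y,X)\,\hat\iota^{J'}_{\rm st}(P',Y), \]
where $P$ runs over conjugacy classes in $\mf j(F)$ and $Y$ over stable classes in $\mf j'(F)$.
\end{thm}

This is Conjecture 1.2 of \cite{Wal97}. It is deduced there from the fundamental lemma, which is proved in \cite{Ngo10} and \cite{Wal06}.

\subsection{Preparatory lemmas}

\begin{lem}\label{lem:sign}
For $J$ as in \eqref{eq:dual}, we have $\gamma_\Lambda(\mf j)=\epsilon(J)\epsilon(S)\gamma_\Lambda(\mf s)$.
\end{lem}
\pf Let $\ms J\supset\ms S$ be the reductive quotients at $y$ of $J$ and $S$. They have the same split ranks as $J$ and $S$. By \eqref{eq:dual} and the definition of the Weil index \cite[\S VIII]{Wal95}, $\gamma_\Lambda(\mf j)$ is the phase of the Gauss sum $\sum\Lambda(\frac12B(X,X))$ over ${\rm Lie}(\ms J)(k)$. The same holds for $\mf s$. So $\gamma_\Lambda(\mf j)/\gamma_\Lambda(\mf s)$ is the phase of the Gauss sum over the orthogonal complement $M$ of ${\rm Lie}(\ms S)$. As $M$ has even dimension, this phase is $1$ if $M$ is split and $-1$ if not.

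Over $\ol k$, the positive root spaces for any ordering span a maximal isotropic subspace $N$ of $M$. The space $M$ is split if and only if $N$ and $\Phi N$ lie in the same family of such subspaces, that is, if and only if $\dim N/(N\cap\Phi N)$ is even. Write $\Phi=w\Phi_0$ on $X^*(\ms S)$, where $w\in\Omega(\ms S,\ms J)$ and $\Phi_0$ preserves the positive roots. The dimension in question is the length of $w$, so the phase is $\det w$. Now $\Phi_0$ is the Frobenius of a maximally split torus of $\ms J$, and \eqref{eq:det} gives $\det w=\epsilon(\ms J)\epsilon(\ms S)$.\qed

\begin{lem}\label{lem:delta}
In the situation of Theorem \ref{thm:LS}, the following hold.
\begin{enumerate}
\item If $Y$ and $X$ are related and topologically nilpotent, and $x\exp X$ is strongly regular, then $\Delta_j(Y,X)=\Delta(t\exp Y,x\exp X)$.
\item If $j'$ is an $F$-embedding conjugate to $j$ under $J(\ol F)$, then
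\[ \theta^H(t)\,\Delta_j(Q,j'Q)=\epsilon(G)\epsilon(H)\,\rho_{j'}(s)\,\theta(t). \]
\end{enumerate}
\end{lem}
\pf (1) By Theorem \ref{thm:LS} it suffices to show that the right side does not change when $X$ and $Y$ are multiplied by $p^2$. Let $T$ be the centralizer of $\gamma=x\exp X$. Fix an admissible embedding of $T$ in $G$, fix $a$-data, and fix tamely ramified $\chi$-data that are trivial for asymmetric roots. In \eqref{eq:whit} and \eqref{eq:delta}, only $\Delta_{II}$ and $\Delta_{III_2}$ then depend on $\gamma\in T(F)$.

The term $\Delta_{II}$ is a product of factors $\chi_\alpha((\alpha(\gamma)-1)/a_\alpha)$. By \eqref{eq:roots}, each argument is multiplied by a principal unit, or by $p^2$ times a principal unit. The character $\chi_\alpha$ kills both, since it is tame and $\chi_\alpha^2$ is trivial on $F^\times$.

The term $\Delta_{III_2}$ is a character of $T(F)$. Its parameter is trivial on wild inertia, because $T$, the $\chi$-data and ${}^L\eta$ are tame. It is therefore trivial on topologically unipotent elements \cite[Theorem 7.10]{Yu09}.

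(2) For large $n$ put $\delta=t\exp(p^{2n}Q)\in S(F)$. This element is strongly regular in $G$, and
\[ \Delta_j(Q,j'Q)=\Delta(\delta,j'\delta)=\Delta_o(\delta,\delta)\,\rho_{j'}(s). \]
We compute $\Delta_o(\delta,\delta)$ using the identity of $S$, the $\chi$-data of Section \ref{sec:parms}, and the $a$-data $a_\alpha=d\alpha(Q)$, which are units. Then $\Delta_{III_1}=1$. By \eqref{eq:roots}, each $(\alpha(\delta)-1)/a_\alpha$ has even valuation, so $\Delta_{II}=1$.

The term $\Delta_I$ is the pairing of $s$ with the splitting invariant \cite[(2.3)]{LS87}. The cocycle defining this invariant is a product of elements $\alpha^\vee(a_\alpha)$, of Weyl group representatives given by the splitting, and of Galois conjugates of $g^{\pm1}$, where $g\in G_{\rm sc}$ conjugates the torus of the splitting to $S$. The splitting and $S$ are defined over $O_F$, so we may take $g\in G_{\rm sc}(O_{F^u})$. We obtain an unramified cocycle in $S_{\rm sc}(O_{F^u})$, whose class is trivial by Lang's theorem. Hence $\Delta_I=1$.

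Finally, $\Delta_{III_2}$ is by definition \cite[(3.5)]{LS87} the character of the cocycle $c$ for which ${}^L\eta\circ{}^L\iota^H=c\cdot{}^L\iota$. Since $\phi={}^L\eta\circ\phi^H$, this character is $\theta/\theta^H$. Both $\theta$ and $\theta^H$ have depth zero, so its value at $\delta$ is $\theta(t)/\theta^H(t)$. Now apply \eqref{eq:whit}.\qed

\subsection{The unstable character}

Let $\mathcal Y$ be the set of pairs $(t,Y)$, where $t\in S_{\rm ts}$ and $Y$ is a stable class of regular topologically nilpotent elements of $\mf h_t(F)$. For such a pair put
\[ \Sigma_t(Y)=\epsilon(H_t)\,\hat\iota^{H_t}_{\rm st}(Q,Y). \]
Note that $\mathcal Y$ and $\Sigma_t$ depend only on $S\subset H$, $Q$ and $B$.

\begin{pro}\label{pro:key}
For every strongly regular $\gamma\in G^b(F)$,
\[ D^{G^b}(\gamma)\,\Theta^s_{\phi,b}(\gamma)=\epsilon(H)\sum_{(t,Y)\in\mathcal Y}\Delta(t\exp Y,\gamma)\,\theta^H(t)\,\Sigma_t(Y). \]
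\end{pro}
\pf If $\gamma$ has no Jordan decomposition, both sides vanish. So let $\gamma=x\exp X$, let $T$ be its centralizer, and put $J=G^b_x$. Divide the admissible $F$-embeddings $S\to G^b$ with image in $J$ into classes $C$ under conjugation by $J(\ol F)$. The element $t_C=j^{-1}(x)\in S_{\rm ts}$ and the factor $\Delta_C=\Delta_j$ do not depend on $j\in C$. By Theorem \ref{thm:DR} and the equality $e(G^b)=\epsilon(G)\epsilon(G^b)$, the left side is $\sum_CI_C$, where
\[ I_C=\epsilon(G)\epsilon(J)\,\theta(t_C)\sum_{j\in C/J(F)}\rho_j(s)\,\hat\iota^J(jQ,X). \]
Fix $C$ and write $t=t_C$. The elements $jQ$ represent the conjugacy classes in $\mf j(F)$ that are related to $Q\in\mf h_t(F)$. We apply first Lemma \ref{lem:delta}(2), then Theorem \ref{thm:W} together with Lemma \ref{lem:sign}, and then Lemma \ref{lem:delta}(1):
\begin{align*}
I_C&=\epsilon(H)\,\theta^H(t)\,\epsilon(J)\sum_{j\in C/J(F)}\Delta_C(Q,jQ)\,\hat\iota^J(jQ,X)\\
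&=\epsilon(H)\,\theta^H(t)\sum_Y\Delta_C(Y,X)\,\Sigma_t(Y)\\
&=\epsilon(H)\,\theta^H(t)\sum_Y\Delta(t\exp Y,\gamma)\,\Sigma_t(Y).
\end{align*}
Here $Y$ runs over the stable classes in $\mf h_t(F)$ that are related to $X$ in the endoscopic structure defined by $C$. They are topologically nilpotent because $X$ is.

It remains to show that each $(t,Y)\in\mathcal Y$ with $t\exp Y$ related to $\gamma$ occurs for exactly one $C$. Let $T_Y\subset H_t$ be the centralizer of a representative of $Y$. Let $f:T_Y\to T$ be the unique admissible isomorphism taking $t\exp Y$ to $\gamma$. It is defined over $F$ and takes $t$ to $x$ and $Y$ to $X$. The pair occurs for $C$ if and only if the members of $C$ are $J(\ol F)$-conjugate to
\[ j_h=f\circ\Ad(h):S\to J \]
for some $h\in H_t(\ol F)$ with $\Ad(h)S=T_Y$. Changing $h$ changes $j_h$ by an element of $\Omega(S,H_t)$. The map $j_h$ carries this group into $\Omega(T,J)$, because it carries a root of $H$ trivial on $t$ to a root of $G^b$ trivial on $x$. So the $J(\ol F)$-class of $j_h$ does not depend on $h$. This shows that there is at most one $C$. Since $\sigma(j_h)=j_{\sigma(h)}$, it also shows that this class is $\Gamma$-stable. The class therefore gives an $F$-embedding of $S$ in the quasi-split inner form of $J$ \cite[Cor.~2.2]{Kot82}. The image is elliptic, as $S/A$ is anisotropic, and so it transfers to $J$ \cite[\S10]{Kot86}. Hence the class contains an $F$-embedding, and $C$ exists.\qed

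\subsection{Stability and endoscopy}

For the trivial triple $(G,1,{\rm id})$, the factor $\Delta$ is $1$ on stably conjugate pairs and $0$ on all others.

\begin{thm}
Assume \eqref{eq:hyp}. If $\gamma\in G^b(F)$ and $\gamma'\in G^c(F)$ are strongly regular and stably conjugate, then $\Theta^1_{\phi,b}(\gamma)=\Theta^1_{\phi,c}(\gamma')$.
\end{thm}
\pf Apply Proposition \ref{pro:key} to the trivial triple. Its right side depends only on the stable class of $\gamma$, and so does $D^{G^b}(\gamma)$.\qed

\begin{thm}
Assume \eqref{eq:hyp} and $p\ge(2+e)n_H$. Then for every $b$ and every strongly regular $\gamma\in G^b(F)$,
\[ \sum_{\gamma^H}\Delta(\gamma^H,\gamma)\,\frac{D^H(\gamma^H)}{D^{G^b}(\gamma)}\,\Theta^1_{\phi^H,1}(\gamma^H)=\Theta^s_{\phi,b}(\gamma), \]
where $\gamma^H$ runs over the stable classes of strongly regular elements of $H(F)$.
\end{thm}
\pf The group $H$ satisfies \eqref{eq:hyp}, and the $Q$ and $B$ chosen for $G$ also serve for $H$. Proposition \ref{pro:key}, applied to $H$ and its trivial triple, gives
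\[ D^H(\gamma^H)\,\Theta^1_{\phi^H,1}(\gamma^H)=\epsilon(H)\sum_{\substack{(t,Y)\in\mathcal Y\\ t\exp Y\sim\gamma^H}}\theta^H(t)\,\Sigma_t(Y), \]
where $\sim$ denotes stable conjugacy in $H$. Multiply by $\Delta(\gamma^H,\gamma)$ and sum over $\gamma^H$. The result is the right side of Proposition \ref{pro:key} for $G^b$ and $(H,s,{}^L\eta)$.\qed

\medskip
Restoring the term $\Delta_{IV}=D^{G^b}/D^H$ to the transfer factor turns the left side of this theorem into the endoscopic lift as it is written in \cite{Kal14}.

\end{document}
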